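# Universal Online Contention Resolution for All Downward-Closed Constraints

Claude

*Autonomous unpublished manuscript*

## Abstract

An online contention resolution scheme (OCRS) is *universal* if it competes with the best offline scheme on every distribution of active elements, however correlated. Universal OCRSs are known for matroids. We show that if the scheme may preselect the arrival order, then the matroid structure is not needed.

For every downward-closed set system and every distribution that admits an $\alpha$-balanced offline scheme, we construct an OCRS with preselected order whose balance depends on $\alpha$ alone. As $\alpha\to0$, this balance is
$$(1-o(1))\,\alpha\cdot\frac{\ln\ln(1/\alpha)}{\ln(1/\alpha)},$$
which is optimal, including the leading constant. A simpler scheme achieves $\alpha/(4\ln(12/\alpha))$ for every $\alpha$, and it is efficient given a linear optimization oracle.

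Control over the order is essential. In random order, no positive guarantee in terms of $\alpha$ exists, even for product distributions with $\alpha$ arbitrarily close to $1$. As an application, a downward-closed constraint has a constant ex-ante prophet inequality with preselected order if and only if it has a constant correlation gap.

## 1 Introduction

Let $\mathcal F\subseteq 2^{[n]}$ be a downward-closed family of feasible sets, and let $A\subseteq[n]$ be a random set of *active* elements with known distribution $\mathcal D$. A contention resolution scheme (CRS) outputs a feasible subset of $A$. It is *$\alpha$-balanced* if each element, conditioned on being active, is output with probability at least $\alpha$. When such a scheme exists, $\mathcal D$ is called *$\alpha$-uncontentious*.

Chekuri, Vondrák and Zenklusen (2014) introduced CRSs as a rounding tool. Their online counterparts, OCRSs, see the elements one at a time and decide irrevocably. They yield prophet inequalities, posted-price mechanisms and probing algorithms (Feldman, Svensson and Zenklusen, 2021).

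Dughmi (2020) began the study of when online contention resolution is as powerful as offline contention resolution. An OCRS is *$(\alpha,\beta)$-universal* if it is $\beta$-balanced on every $\alpha$-uncontentious distribution, with no restriction on correlations. For matroids, universal OCRSs are now known in two arrival models.

- Zhao (2025) proved that $(\alpha,\alpha)$-universal OCRSs exist when the scheme may *preselect* the arrival order, that is, fix it before seeing any element.
- In random order, their existence is equivalent to the matroid secretary conjecture (Dughmi, 2020, 2022). Singla (2026) recently proved that conjecture, and Huang (2026) obtained the optimal constant.

For general set systems, the guarantees that follow from the literature vanish as the ground set grows. Dughmi's reduction and the secretary algorithm of Rubinstein and Singla (2026) give balance $\Omega(\alpha/\log n)$. For product distributions, the free-order prophet inequality of Zhang (2026) gives $\Omega(\alpha\log\log n/\log n)$. Both underlying competitive ratios are tight (Babaioff, Immorlica and Kleinberg, 2007; Zhang, 2026), so better secretary or prophet algorithms cannot remove the dependence on $n$.

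In this work, we show that this dependence can nevertheless be removed. Every downward-closed set system has a universal OCRS with preselected order, and we determine the best possible guarantee asymptotically.

### 1.1 Overview of our universal OCRSs

By duality, it suffices to collect a large share of the active weight for each known weight vector. Both of our schemes first observe and reject a random sample of the elements. They then visit the other elements from heaviest to lightest, and use the sample as a stand-in for the future.

The first scheme accepts an element if it belongs to a best completion of the current solution by that element and the lighter sampled elements.

**Theorem 1.1** (Restatement of Theorem 3.3). *For every $\alpha\in(0,1]$, there is an $\big(\alpha,\frac{\alpha}{4\ln(12/\alpha)}\big)$-universal OCRS with preselected order for all downward-closed set systems. It is computationally efficient given a linear optimization oracle.*

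The difficulty is overfitting: the current solution may have an excellent completion in the sample and none among the remaining elements. We control this by counting possible outputs. A scheme that accepts a $\beta$ fraction of the active elements can be described with $O(\log(1/\beta))$ bits per accepted element, whatever the value of $n$. We apply this count to every prefix of the weight order, so nothing is lost for the range of the weights.

The second scheme replaces the best completion by a soft maximum in which each element has its own temperature, equal to its weight. It also commits to some sampled elements as if it had accepted them. Adding one element to the sample then changes the relevant likelihoods monotonically and by a bounded factor. This makes overfitting a lower-order term.

**Theorem 1.2** (Restatement of Theorems 4.4 and 5.1). *Let $\beta^*(\alpha)$ be the largest $\beta$ for which all downward-closed set systems have an $(\alpha,\beta)$-universal OCRS with preselected order. As $\alpha\to0$,*
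$$\beta^*(\alpha)=(1+o(1))\,\alpha\cdot\frac{\ln\ln(1/\alpha)}{\ln(1/\alpha)}.$$
*The upper bound holds even for product distributions and adaptively chosen orders.*

If all singletons are feasible, every distribution is $1/n$-uncontentious. Theorem 1.2 is therefore never asymptotically weaker than the two $n$-dependent bounds above. We do not claim that the second scheme is efficient.

Several ingredients come from earlier work.

- The duality step follows Chekuri et al. (2014), Lee and Singla (2018), Dughmi (2020) and Zhao (2025).
- Keeping the solution extendable goes back to Rubinstein (2016). Visiting heavy elements first is the big-decisions-first principle of Rubinstein and Singla (2026).
- Zhang (2026) used exponential potentials with a large base to gain a $\log\log n$ factor for independent values.
- Our two analyses are in the spirit of sample compression (Littlestone and Warmuth, 1986) and of generalization through privacy (McSherry and Talwar, 2007; Dwork et al., 2015), respectively.

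The main new steps are Lemmas 3.1 and 4.2.

### 1.2 Random order and prophet inequalities

For matroids, preselected order and random order differ by at most a constant factor. For general constraints, the gap is unbounded.

**Theorem 1.3** (Restatement of Theorem 5.2). *For every $\alpha<1$ and $\beta>0$, some downward-closed set system has an $\alpha$-uncontentious product distribution for which no random-order OCRS is $\beta$-balanced.*

Yan (2011) explained the performance of sequential posted prices through the correlation gap, for constraints on which a greedy algorithm works well. Our schemes give such a connection for every downward-closed constraint.

**Corollary 1.4** (Informal restatement of Corollary 6.1). *If $\mathcal F$ has correlation gap $\kappa$, then the best ratio of an ex-ante prophet inequality for $\mathcal F$ with preselected order lies between $\kappa$ and $4\kappa\ln(12\kappa)$. Sequential posted prices attain the upper bound.*

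## 2 Preliminaries

### 2.1 Set systems and contention resolution schemes

Throughout, $\mathcal F\subseteq2^{[n]}$ contains $\emptyset$ and is closed under taking subsets. We write $B+i$ for $B\cup\{i\}$ and $B_{\le t}$ for $B\cap[t]$. The sets $B_{<i}$, $B_{\ge i}$ and $B_{>i}$ are defined similarly. For $w\in\mathbb R^n_{\ge0}$, let $w(B)=\sum_{i\in B}w_i$ and
$$r_w(B)=\max\{w(T):T\subseteq B,\ T\in\mathcal F\}.$$

Let $A\sim\mathcal D$ and $x_i=\Pr[i\in A]$. We may assume that every $x_i$ is positive. A CRS with output $X\subseteq A$, $X\in\mathcal F$, is $\beta$-balanced if $\Pr[i\in X]\ge\beta x_i$ for all $i$.

An *OCRS with preselected order* knows $\mathcal F$, $\mathcal D$ and $\alpha$. It draws a permutation of $[n]$ independently of $A$. It then learns, in that order, whether each element is active, and accepts or rejects the element before seeing the next one. A *random-order OCRS* instead receives the elements in a uniformly random order that is not revealed in advance.

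For computational statements, the scheme has sample access to $\mathcal D$, a number $0<p\le\min_ix_i$, and an oracle that returns a maximum-weight member of $\mathcal F$ for given nonnegative weights. It is *efficient* if it uses $\mathrm{poly}(n,1/\alpha,1/p)$ time, samples and oracle calls. A dependence on $1/p$ is necessary already for rank-one matroids (Zhao, 2025).

### 2.2 Useful lemmata

The first lemma is standard.

**Lemma 2.1.**

1. *If $\mathcal D$ is $\alpha$-uncontentious, then for all $w\ge0$,*
$$\mathbb E[r_w(A)]\ge\alpha\,\mathbb E[w(A)].\tag{1}$$
2. *Suppose that for each $w\ge0$, some OCRS with preselected order satisfies $\mathbb E[w(X)]\ge\beta\,\mathbb E[w(A)]$. Then some OCRS with preselected order is $\beta$-balanced.*

*Proof.* The output of an $\alpha$-balanced CRS is a feasible subset of $A$ with expected weight at least $\alpha\sum_iw_ix_i$. This proves part 1.

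For part 2, consider the finite zero-sum game in which one player picks a deterministic OCRS with preselected order, the other picks an element $i$, and the payoff is $\Pr[i\in X]/x_i$. Against a mixed strategy $\mu$ on elements, the scheme for the weights $w_i=\mu_i/x_i$ earns $\mathbb E[w(X)]\ge\beta$. By the minimax theorem, one mixture of schemes earns at least $\beta$ against every $i$. This mixture is an OCRS with preselected order. $\square$

**Lemma 2.2.** *Let $w_1\ge\dots\ge w_n\ge0$. If $\sum_{i\le t}u_i\le\sum_{i\le t}v_i$ for all $t\in[n]$, then $\sum_iw_iu_i\le\sum_iw_iv_i$.*

*Proof.* Multiply the $t$-th inequality by $w_t-w_{t+1}$, where $w_{n+1}=0$, and sum. $\square$

### 2.3 The arrival order

In Sections 3 and 4 we fix $w$. Elements of weight zero are placed last, rejected and ignored. We relabel the others so that $w_1\ge\dots\ge w_n>0$.

The *sampling order with rate $\theta$* is defined as follows. Put each element in a set $P$ independently with probability $\theta$. The elements of $P$ arrive first and are all rejected. The other elements follow in increasing order of index. We write
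$$S=A\cap P,\qquad R=A\setminus P.$$
Thus the sample $S$ is known before any element of $R$ arrives.

All lemmas in Sections 3 and 4 hold for **every fixed set $A$**, with expectations taken over the coins of the algorithm. This is why correlations in $\mathcal D$ play no role. Intersecting an optimal subset of $A$ with $P$ shows that
$$\mathbb E[r_w(S)]\ge\theta\,r_w(A).\tag{2}$$

## 3 A simple universal OCRS via sampled completions

For $i\in[n+1]$ and $B\subseteq[i-1]$, let
$$V_i(B)=\max\{w(T):T\subseteq S_{\ge i},\ B\cup T\in\mathcal F\},$$
with $V_i(B)=-\infty$ if $B\notin\mathcal F$. For $i\le n$ and feasible $B\subseteq[i-1]$, call $i$ *good for $B$* if
$$w_i+V_{i+1}(B+i)\ge V_{i+1}(B).$$
This condition implies $B+i\in\mathcal F$. It depends on the sample only through $S_{>i}$.

**Algorithm 1.**

1. Use the sampling order with rate $1/2$. Observe $S$ and set $X=\emptyset$.
2. When $i\in R$ arrives, add it to $X$ if it is good for $X$.

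From now on, $X$ denotes the final output. Let $G=\{i\in A: i\text{ is good for }X_{<i}\}$, so that $X=G\cap R$.

### 3.1 Main structural lemma

Earlier decisions depend on whether $i$ was sampled, so a good element need not lie in $R$ with probability $1/2$. The next lemma limits this bias.

**Lemma 3.1.** *For every $z\in(0,1)$,*
$$\ln2\cdot\mathbb E[w(G)]\le\ln(1/z)\cdot\mathbb E[w(X)]+z\,w(A).$$

*Proof.* Fix $t\in[n]$ and a feasible set $B\subseteq A_{\le t}$. For $i\in A_{\le t}$, define
$$Z_i=\begin{cases}2\cdot\mathbb 1[\,i\in R\iff i\in B\,]&\text{if $i$ is good for $B_{<i}$},\\ 1&\text{otherwise.}\end{cases}$$
Since $B$ is fixed, $S_{>i}$ determines which case applies. Hence $Z_i$ is a function of $S_{\ge i}$, and $\mathbb E[Z_i\mid S_{>i}]=1$. Exposing the sample in decreasing order of index gives $\mathbb E[\prod_iZ_i]=1$.

On the event $X_{\le t}=B$, this product equals $2^{|G_{\le t}|}$. Therefore
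$$\mathbb E\big[2^{|G_{\le t}|}\,\mathbb 1[X_{\le t}=B]\big]\le1.$$
Multiplying by $z^{|B|}$ and summing over $B$, we get
$$\mathbb E\big[2^{|G_{\le t}|}z^{|X_{\le t}|}\big]\le(1+z)^{|A_{\le t}|}.$$
Jensen's inequality now gives
$$\ln2\cdot\mathbb E|G_{\le t}|\le\ln(1/z)\cdot\mathbb E|X_{\le t}|+z|A_{\le t}|.$$
This holds for every $t$, so Lemma 2.2 finishes the proof. $\square$

### 3.2 Constructing the universal OCRS

**Lemma 3.2.** *For every outcome of the sample, $r_w(S)\le w(G)$.*

*Proof.* The sequence $V_i(X_{<i})$ starts at $r_w(S)$ for $i=1$ and ends at $0$ for $i=n+1$. It suffices to show that
$$V_i(X_{<i})-V_{i+1}(X_{\le i})\le w_i\,\mathbb 1[i\in G].$$
Write $B=X_{<i}$.

If $i\in S$, then $X_{\le i}=B$ and $V_i(B)=\max\{V_{i+1}(B),\,w_i+V_{i+1}(B+i)\}$. The difference is zero unless $i$ is good. It is always at most $w_i$, because downward closure gives $V_{i+1}(B+i)\le V_{i+1}(B)$.

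If $i\notin S$, then $V_i(B)=V_{i+1}(B)$. The difference is zero unless $i$ is accepted. In that case $i$ is good, so the difference is at most $w_i$. $\square$

**Theorem 3.3.** *For every downward-closed $\mathcal F$ and every $\alpha$-uncontentious $\mathcal D$, there is an efficient OCRS with preselected order that is $\frac{\alpha}{4\ln(12/\alpha)}$-balanced.*

*Proof.* By Lemmas 3.1 and 3.2 and (2), for every fixed $A$,
$$\mathbb E[w(X)]\ge\frac{\frac{\ln2}{2}\,r_w(A)-z\,w(A)}{\ln(1/z)}.$$
Set $z=\alpha/12$, average over $A\sim\mathcal D$, and apply (1). Since $\frac{\ln 2}2-\frac1{12}>0.26$, we obtain
$$\mathbb E[w(X)]\ge\frac{0.26\,\alpha}{\ln(12/\alpha)}\,\mathbb E[w(A)].\tag{3}$$
Existence follows from Lemma 2.1. Appendix A makes the construction efficient and retains a $0.975$ fraction of the bound in (3), which suffices. $\square$

## 4 An optimal universal OCRS via soft completions

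Fix parameters $0<\varepsilon\le1/3$ and $2\le\lambda\le\Lambda$. We will take $\Lambda$ close to $\ln(1/\alpha)$ and $\lambda$ slightly smaller.

### 4.1 Soft completions

For $U\subseteq[n]$, $i\in[n+1]$ and $B\subseteq[i-1]$, we define $\Psi_i^U(B)$ by backward recursion. Let $\Psi_{n+1}^U(B)$ be $0$ if $B\in\mathcal F$ and $-\infty$ otherwise. For $i\le n$, let
$$\Psi_i^U(B)=\begin{cases}w_i\ln\Big(e^{\Psi_{i+1}^U(B)/w_i}+\lambda\,e^{\Psi_{i+1}^U(B+i)/w_i}\Big)&\text{if }i\in U,\\ \Psi_{i+1}^U(B)&\text{if }i\notin U.\end{cases}$$
Backward induction and downward closure show that $\Psi_i^U(B)$ is finite exactly when $B\in\mathcal F$, that it is nonincreasing in $B$, and that it depends on $U$ only through $U_{\ge i}$.

For feasible $B\subseteq[i-1]$, define
$$a_i^U(B)=\exp\left(\frac{\Psi_{i+1}^U(B+i)-\Psi_{i+1}^U(B)}{w_i}\right)\in[0,1].$$
This number depends on $U$ only through $U_{>i}$. It is positive exactly when $B+i\in\mathcal F$.

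For any feasible $B\subseteq[n]$, with $a=a_i^U(B_{<i})$, the recursion gives
$$\frac{\Psi_i^U(B_{<i})-\Psi_{i+1}^U(B_{\le i})}{w_i}=\mathbb 1[i\in U]\ln(1+\lambda a)+\mathbb 1[i\in B]\ln\frac1a.\tag{4}$$
Here and below, $0\cdot\ln(1/0)=0$.

**Lemma 4.1.**

1. *$\Psi_1^U(\emptyset)\ge\ln\lambda\cdot r_w(U)$.*
2. *Let $g\notin U$, and let $B\subseteq[i-1]$ be feasible. Then $\Psi_i^{U+g}(B)-\Psi_i^U(B)$ is zero if $i>g$, and it lies in $[0,\,w_g\ln(1+\lambda)]$ if $i\le g$.*

*Proof.* For a feasible $T\subseteq U$, keeping one term in the recursion gives
$$\Psi_i^U(T_{<i})\ge\Psi_{i+1}^U(T_{\le i})+\mathbb 1[i\in T]\,w_i\ln\lambda.$$
Summing over $i$ proves part 1.

In part 2, the case $i>g$ was noted above. For $i=g$, the difference is $w_g\ln(1+\lambda a_g^U(B))$. The bounds pass to smaller $i$ because each step of the recursion is monotone in its arguments and commutes with adding a constant to all of them. $\square$

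The algorithm maintains a feasible set $Y$. It consists of the accepted elements together with some sampled elements, which only restrict later choices.

**Algorithm 2.**

1. Use the sampling order with rate $1-\varepsilon$. Observe $S$ and set $Y=\emptyset$.
2. For $i=1,\dots,n$, let $a_i=a_i^S(Y)$ and $b_i=\min\{1,\Lambda a_i\}$.
   - If $i\in S$, add $i$ to $Y$ with probability $\frac{\lambda a_i}{1+\lambda a_i}$.
   - If $i\in R$, then with probability $b_i$, accept $i$ and add it to $Y$.
3. The output is $X=Y\cap R$.

The steps with $i\in P$ are internal computations, so the algorithm is online. An element joins $Y$ only if $a_i>0$, so $Y$ and $X$ are feasible. From now on, $Y$ denotes the final set.

### 4.2 Main structural lemma

For a sampled element, $b_i$ is the probability that the acceptance rule assigns to it in the current state. The next lemma compares these probabilities with actual acceptances. When $\Lambda\approx\ln(1/\alpha)$, its loss is doubly logarithmic in $1/\alpha$, apart from the dependence on $\varepsilon$.

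**Lemma 4.2.**
$$\mathbb E\Big[\sum_{i\in S\setminus Y}w_ib_i\Big]\le\frac4\varepsilon\ln\Big(\frac{5\lambda\Lambda}{\varepsilon}\Big)\,\mathbb E[w(X)].$$

*Proof.* Fix $t\in[n]$ and let $D=\sum_{i\in(S\setminus Y)_{\le t}}b_i$. By Lemma 2.2, it suffices to prove that
$$\mathbb E[D]\le\frac4\varepsilon\ln\Big(\frac{5\lambda\Lambda}{\varepsilon}\Big)\,\mathbb E|X_{\le t}|.\tag{5}$$
We condition on $S_{>t}$ throughout. For $U\subseteq A_{\le t}$, let
$$\pi(U)=\Pr[S_{\le t}=U]=(1-\varepsilon)^{|U|}\varepsilon^{|A_{\le t}\setminus U|}.$$
For a feasible $B\subseteq A_{\le t}$, not necessarily contained in $U$, define
$$a_i(U,B)=a_i^{U\cup S_{>t}}(B_{<i}),\qquad b_i(U,B)=\min\{1,\Lambda a_i(U,B)\},$$
$$W(U,B)=\frac{\prod_{i\in B}a_i(U,B)}{\prod_{i\in U}(1+\lambda a_i(U,B))}>0.$$
Multiplying the probabilities of the first $t$ steps, and using $b_i\le\Lambda a_i$ for $i\in B\setminus U$, we get
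$$\Pr[Y_{\le t}=B\mid S_{\le t}=U]\le\lambda^{|B\cap U|}\Lambda^{|B\setminus U|}\,W(U,B)\prod_{i\in A_{\le t}\setminus(U\cup B)}\big(1-b_i(U,B)\big).\tag{6}$$

Consider also the variant of Algorithm 2 that rejects all of $R$. Given $S_{\le t}=U$, it produces each feasible $B\subseteq U$ with probability exactly $\lambda^{|B|}W(U,B)$. Hence
$$\nu(B):=\lambda^{|B|}\sum_{U:\,B\subseteq U\subseteq A_{\le t}}\pi(U)W(U,B)$$
is a probability distribution on the feasible subsets of $A_{\le t}$.

**Step 1: $W$ is monotone and stable in the sample.** We claim that for $g\in A_{\le t}\setminus U$,
$$W(U+g,B)\le W(U,B)\le(1+\lambda)\,W(U+g,B).\tag{7}$$
Let $\psi_i=\Psi_i^{U\cup S_{>t}}(B_{<i})$. Put $c_1=1/w_1$ and $c_i=1/w_i-1/w_{i-1}$ for $i>1$. These coefficients are nonnegative because the weights are sorted. By (4) and summation by parts,
$$\ln W(U,B)=\sum_{i=1}^t\frac{\psi_{i+1}-\psi_i}{w_i}=\frac{\psi_{t+1}}{w_t}-\sum_{i=1}^tc_i\psi_i.$$
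By Lemma 4.1, adding $g$ to $U$ leaves $\psi_i$ unchanged for $i>g$. For $i\le g$, it raises $\psi_i$ by an amount in $[0,w_g\ln(1+\lambda)]$. Since $\sum_{i\le g}c_i=1/w_g$, the value $\ln W(U,B)$ drops by an amount in $[0,\ln(1+\lambda)]$. This proves (7).

**Step 2: exposing the sample backwards.** Let
$$M=\prod_{i\in(S\setminus Y)_{\le t}}(1+\varepsilon b_i).$$
Fix a feasible $B\subseteq A_{\le t}$ and a subset $C\subseteq B$. Let $E_{B,C}$ be the event that $Y_{\le t}=B$ and $X_{\le t}=C$. Equivalently, $Y_{\le t}=B$ and $S_{\le t}$ belongs to
$$\mathcal U=\{U\subseteq A_{\le t}:B\setminus U=C\}.$$
For $i\in A_{\le t}\setminus B$, define
$$f_i(U)=\begin{cases}1+\varepsilon b_i(U,B)&\text{if }i\in U,\\ 1-b_i(U,B)&\text{if }i\notin U.\end{cases}$$
We claim that
$$\begin{aligned}\mathbb E\big[M\,\mathbb 1[E_{B,C}]\big]&\le\lambda^{|B\setminus C|}\Lambda^{|C|}\sum_{U\in\mathcal U}\pi(U)W(U,B)\prod_{i\in A_{\le t}\setminus B}f_i(U)\\&\le\lambda^{|B\setminus C|}\Lambda^{|C|}\sum_{U\in\mathcal U}\pi(U)W(U,B).\end{aligned}\tag{8}$$
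The first inequality follows from (6).

For the second, draw $U\in\mathcal U$ with probability proportional to $\pi(U)W(U,B)$, and let $i\in A_{\le t}\setminus B$. By the left inequality in (7), the probability that $i\in U$, conditioned on all other coordinates, is at most $1-\varepsilon$. The same bound therefore holds conditioned on $U_{>i}$ alone. The number $b=b_i(U,B)$ is determined by $U_{>i}$, so
$$\mathbb E[f_i(U)\mid U_{>i}]\le(1-\varepsilon)(1+\varepsilon b)+\varepsilon(1-b)\le1.$$
Each $f_i$ is a nonnegative function of $U_{\ge i}$. Removing the factors one at a time, starting from the smallest index, gives $\mathbb E[\prod_if_i(U)]\le1$. This proves (8).

**Step 3: moving the accepted elements into the sample.** The map $U\mapsto U\cup C$ is a bijection from $\mathcal U$ onto the subsets of $A_{\le t}$ that contain $B$. By the right inequality in (7),
$$\pi(U)W(U,B)\le\Big(\frac{\varepsilon(1+\lambda)}{1-\varepsilon}\Big)^{|C|}\pi(U\cup C)\,W(U\cup C,B).$$
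The base of the power is at most $\lambda$, since $\varepsilon\le1/3$ and $\lambda\ge2$. Substituting into (8), we obtain
$$\mathbb E\big[M\,\mathbb 1[E_{B,C}]\big]\le\Lambda^{|C|}\,\nu(B).\tag{9}$$

**Step 4: summing over outcomes.** Let $z=\varepsilon/(4\lambda)$. Multiply (9) by $(z/\Lambda)^{|C|}(1+z)^{-|B|}$, and sum first over $C\subseteq B$ and then over $B$. Since $\nu$ is a probability distribution,
$$\mathbb E\Big[M\,(z/\Lambda)^{|X_{\le t}|}(1+z)^{-|Y_{\le t}|}\Big]\le1.$$
We have $\ln M\ge\varepsilon D/2$ and $\ln(1+z)\le z$. Jensen's inequality thus gives
$$\frac\varepsilon2\,\mathbb E[D]\le\ln(\Lambda/z)\,\mathbb E|X_{\le t}|+z\,\mathbb E|Y_{\le t}|.\tag{10}$$
Given $S$ and the earlier steps, an element $i\in S$ joins $Y$ with $\lambda a_i$ times the probability that it stays out. Since $a_i\le b_i$, it follows that $\mathbb E|(Y\cap S)_{\le t}|\le\lambda\,\mathbb E[D]$. Hence
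$$z\,\mathbb E|Y_{\le t}|\le\frac\varepsilon4\,\mathbb E[D]+z\,\mathbb E|X_{\le t}|.$$
Substituting this into (10) and using $z\le\ln(5/4)$ proves (5). $\square$

### 4.3 Constructing the universal OCRS

**Lemma 4.3.** *Let $K=3\lambda\ln(1+\lambda)$. Then*
$$(1-\varepsilon)\ln\lambda\cdot r_w(A)\le\Lambda\,\mathbb E[w(X)]+K\,\mathbb E\Big[\sum_{i\in S\setminus Y}w_ib_i\Big]+\Lambda e^{-\Lambda}w(A).$$

*Proof.* The sequence $\Psi_i^S(Y_{<i})$ ends at $0$. By Lemma 4.1 and (2), its first term has expectation at least $(1-\varepsilon)\ln\lambda\cdot r_w(A)$.

We use (4) to bound the expected decrease in step $i$, conditioned on $S$ and the earlier steps. The decrease is zero if $i\notin A$. Otherwise, write $a=a_i$ and $b=b_i$. The decrease is also zero if $a=0$. For $a>0$ we have
$$\ln(1/a)=\Lambda+\ln(e^{-\Lambda}/a)\le\Lambda+e^{-\Lambda}/a.\tag{11}$$

If $i\in R$, the expected decrease is $w_ib\ln(1/a)$. By (11) and $b\le\Lambda a$, this is at most $w_i(\Lambda b+\Lambda e^{-\Lambda})$. Here $b$ is the conditional probability that $i\in X$.

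If $i\in S$, the expected decrease is $w_ih/(1+\lambda a)$, where
$$h=(1+\lambda a)\ln(1+\lambda a)+\lambda a\ln(1/a).$$
We check that $h\le Kb+\Lambda e^{-\Lambda}$.

- If $a\ge1/\Lambda$, then $b=1$ and $h\le2\lambda\ln(1+\lambda)+\lambda\le K$.
- If $a<1/\Lambda$, then $b=\Lambda a$ and $\lambda a\le1$. The first term of $h$ is at most $2\lambda a\le\lambda b$. By (11), the second is at most $\lambda b+\lambda e^{-\Lambda}$.

The expected decrease is therefore at most $w_i\big(Kb/(1+\lambda a)+\Lambda e^{-\Lambda}\big)$. Here $1/(1+\lambda a)$ is the conditional probability that $i\notin Y$. Summing over $i$ and taking expectations proves the lemma. $\square$

**Theorem 4.4.** *For every downward-closed $\mathcal F$ and every $\alpha$-uncontentious $\mathcal D$, there is an OCRS with preselected order whose balance is at least*
$$(1-o(1))\,\alpha\cdot\frac{\ln\ln(1/\alpha)}{\ln(1/\alpha)}.$$
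*The $o(1)$ term depends only on $\alpha$ and vanishes as $\alpha\to0$.*

*Proof.* Let $\ell=\ln(1/\alpha)$ and choose
$$\Lambda=\ell+\ln\ell,\qquad\lambda=\frac{\ell}{(\ln\ell)^4},\qquad\varepsilon=\frac1{\ln\ell}.$$
These values are admissible for all sufficiently small $\alpha$. They satisfy
$$\Lambda e^{-\Lambda}\le2\alpha\qquad\text{and}\qquad K\cdot\frac4\varepsilon\ln\Big(\frac{5\lambda\Lambda}\varepsilon\Big)=O\Big(\frac{\ell}{\ln\ell}\Big).$$
Combine Lemmas 4.2 and 4.3, average over $A\sim\mathcal D$, and apply (1). This gives
$$\mathbb E[w(X)]\ge\frac{(1-\varepsilon)\ln\lambda-2}{\ell+O(\ell/\ln\ell)}\,\alpha\,\mathbb E[w(A)]=(1-o(1))\frac{\ln\ell}{\ell}\,\alpha\,\mathbb E[w(A)].\tag{12}$$
The theorem follows from Lemma 2.1. $\square$

## 5 Tight instances

### 5.1 Optimality of the guarantee

We use the disjoint-groups instance of Babaioff et al. (2007), with parameters tuned to $\alpha$.

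**Theorem 5.1.** *For every sufficiently small $\alpha$, there are a downward-closed set system and an $\alpha$-uncontentious product distribution on which every OCRS has balance at most $(1+o(1))\,\alpha\ln\ln(1/\alpha)/\ln(1/\alpha)$. This holds even if the OCRS chooses the order adaptively.*

*Proof.* Let
$$\ell=\ln(1/\alpha),\qquad k=\lfloor\ell/\ln\ell\rfloor,\qquad m=\Big\lfloor\frac{(k-1)\ell}{\alpha k}\Big\rfloor.$$
Take $m$ disjoint groups of $k$ elements each. A set is feasible if it lies within one group. Each element is active independently with probability $1/\ell$. Then $\mathbb E|A|=mk/\ell$, which is at most $(k-1)/\alpha$ and equals $(1-o(1))k/\alpha$.

A group is fully active with probability $\ell^{-k}\ge\alpha$. Hence some group is fully active with probability at least $1-e^{-m\alpha}\ge1-1/k$. Consider the CRS that outputs a uniformly random fully active group when there is one. Its expected output size is at least $k-1$. By symmetry, its balance is at least $(k-1)/\mathbb E|A|\ge\alpha$.

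After an OCRS accepts its first element, it can accept only unseen elements of the same group. Each of these is active with probability $1/\ell$, independently of the history. Thus $\mathbb E|X|\le1+k/\ell=1+o(1)$. The balance is at most $\mathbb E|X|/\mathbb E|A|\le(1+o(1))\alpha/k$. $\square$

### 5.2 No universal OCRS in random order

The next instance has layers of increasingly heavy elements, in which accepting light elements blocks heavy ones. This pattern comes from the lower bounds of Rubinstein and Singla (2026) and Zhang (2026); see also Fotakis, Platanos and Tolias (2026). Here we additionally need an offline scheme that keeps almost every active element.

**Theorem 5.2.** *For every integer $m\ge2$, there is a graph whose family of independent sets has a $(1-2/m^2)$-uncontentious product distribution on which every random-order OCRS has balance at most $(2+2\ln m)/m$.*

*Proof.* For $j\in[m]$, let $N_j=m^{4(m-j)+2}$ and $K_j=N_j/m^2$. Define disjoint layers of vertices recursively by
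$$L_j=[N_j]\times\prod_{i<j}[K_i]^{L_i}.$$
Thus a vertex $e\in L_j$ carries a label $e_f\in[K_i]$ for each vertex $f\in L_i$ with $i<j$. Join $e$ to $f$ if $e_f=1$. There are no other edges. Each vertex of $L_j$ is active independently with probability $N_j/|L_j|$.

**The offline scheme.** Keep each active vertex that has no active neighbor in a higher layer. The result is an independent set. For a vertex of $L_i$, the expected number of active neighbors in higher layers is $\sum_{j>i}N_j/K_i\le2/m^2$. So this CRS is $(1-2/m^2)$-balanced.

**Online schemes.** Give each vertex of $L_j$ weight $1/N_j$. Then $x_ew_e=1/|L_j|$ for $e\in L_j$, and $\mathbb E[w(A)]=m$. Call layer $j$ *saturated* once the scheme has accepted $N_j/m$ of its vertices. The vertices accepted from layers that were not yet saturated have total weight at most $1$.

Suppose that some layer is saturated before step $s$, and let $J$ be the lowest such layer. In each higher layer, the fraction of vertices that can still be added is at most
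$$(1-1/K_J)^{N_J/m}\le e^{-m}.$$
The sum of $x_ew_e$ over the addable vertices of saturated layers is therefore at most $1+me^{-m}\le2$. The next vertex is uniform among the $n-s+1$ unseen vertices, and its activity is independent of the history. Hence the expected weight gained from saturated layers in step $s$ is at most $2/(n-s+1)$.

The number $n$ of vertices is a multiple of $m$. Over the first $n-n/m$ steps, these bounds sum to at most $2\ln m$. The last $n/m$ steps contain active weight $1$ in expectation. Altogether, $\mathbb E[w(X)]\le2+2\ln m$, whereas a $\beta$-balanced scheme has $\mathbb E[w(X)]\ge\beta m$. $\square$

## 6 From correlation gaps to prophet inequalities

Let $\mathcal P$ be the convex hull of the indicator vectors of $\mathcal F$. For $x\in\mathcal P$, let $A(x)$ contain each $i$ independently with probability $x_i$. The *correlation gap* of $\mathcal F$ is the least $\kappa\ge1$ such that $\mathbb E[r_w(A(x))]\ge w\cdot x/\kappa$ for all $x\in\mathcal P$ and $w\ge0$.

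Suppose the elements have independent nonnegative values $v_i$ with finite means. Let $m_i(x_i)$ be the mean of $v_i$ conditioned on lying in its top $x_i$-quantile, with ties broken at random and $m_i(0)=0$. The *ex-ante benchmark* is
$$\max_{x\in\mathcal P}\sum_ix_i\,m_i(x_i).$$
It is at least $\mathbb E[\max_{T\in\mathcal F}v(T)]$, as one sees by taking $x$ to be the marginals of the optimal set. Let $\rho(\mathcal F)$ be the best ratio to this benchmark that online algorithms with preselected order can guarantee for all value distributions.

**Corollary 6.1.** *Every downward-closed $\mathcal F$ with correlation gap $\kappa$ satisfies*
$$\kappa\le\rho(\mathcal F)\le4\kappa\ln(12\kappa).$$
*As $\kappa\to\infty$, also $\rho(\mathcal F)\le(1+o(1))\,\kappa\ln\kappa/\ln\ln\kappa$. Both upper bounds are attained by randomized sequential posted prices.*

*Proof.* For the lower bound, fix $x\in\mathcal P$ and $w\ge0$. Let $v_i$ equal $w_i$ with probability $x_i$ and $0$ otherwise. The benchmark is at least $w\cdot x$, and no algorithm earns more than $\mathbb E[r_w(A(x))]$.

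For the upper bounds, let $x$ attain the benchmark. Call $i$ active if $v_i$ lies in its top $x_i$-quantile, and set $w_i=m_i(x_i)$. The benchmark then equals $\mathbb E[w(A)]$, and (1) holds with $\alpha=1/\kappa$. Run Algorithm 1 or Algorithm 2 with these weights. It sees only which elements are active, so by independence its expected value is $\mathbb E[w(X)]$. The bounds follow from (3) and (12), whose proofs use $\mathcal D$ only through (1).

Finally, independence lets us simulate the sample $S$ instead of observing it. The algorithm can also decide before $i$ arrives whether it would accept $i$ if active. If so, it offers $i$ the quantile threshold as a price, with the same random tie-breaking. Otherwise it skips $i$. $\square$

## A Implementing the first OCRS efficiently

One oracle call computes $V_i(B)$. Give each element of $B$ weight $1+w([n])$, keep the weights on $S_{\ge i}$, and give weight zero to all other elements. The returned set contains $B$ if and only if $B$ is feasible, and in that case it provides an optimal completion. So Algorithm 1 makes $O(n)$ oracle calls.

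It remains to replace the minimax argument in Lemma 2.1. We use the following bound (Arora, Hazan and Kale, 2012, Theorem 2.1). Let $0<\eta\le1/2$, let $c^1,\dots,c^m\in[0,1]^n$, and let $\mu^s$ be the probability vector with $\mu^s_i\propto\prod_{s'<s}(1-\eta c_i^{s'})$. Then for every $i$,
$$\sum_{s=1}^m\mu^s\cdot c^s\le(1+\eta)\sum_{s=1}^mc_i^s+\frac{\ln n}{\eta}.\tag{13}$$

Set $\eta=1/200$, $\beta=0.26\,\alpha/\ln(12/\alpha)$ and $m=\lceil\ln(2n)/(\eta^2\beta p)\rceil$. The scheme has three stages.

1. Use $O(\ln(2n)/p)$ samples to estimate the marginals, and let $\tilde x_i$ be the larger of $p$ and the empirical frequency of $i$. By a Chernoff bound, with probability at least $1-\eta$ we have $|\tilde x_i-x_i|\le\eta x_i$ for all $i$.
2. For $s=1,\dots,m$, set $w_i^s=\mu_i^s/\tilde x_i$. Simulate Algorithm 1 with weights $w^s$ on a fresh sample from $\mathcal D$, and call its output $X^s$. Set $c_i^s=p\,\mathbb 1[i\in X^s]/\tilde x_i$.
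3. Choose $s\in[m]$ uniformly at random, and run Algorithm 1 with weights $w^s$ on the real input.

The order is fixed before any real element arrives. All numbers have polynomial encoding length, so the scheme is efficient.

Condition on estimates $\tilde x$ that have the stated accuracy. By (3),
$$\mathbb E[\mu^s\cdot c^s]=p\,\mathbb E[w^s(X^s)]\ge p\beta\,\mathbb E\Big[\sum_i\mu_i^s\,\frac{x_i}{\tilde x_i}\Big]\ge(1-\eta)p\beta.$$
Given $w^s$, a real run with these weights has the same distribution as the simulated run. Hence $\frac1m\sum_s\mathbb E[c_i^s]=p\Pr[i\in X]/\tilde x_i$. Taking expectations in (13) and dividing by $pm$ gives
$$(1+\eta)\frac{\Pr[i\in X]}{\tilde x_i}\ge(1-\eta)\beta-\frac{\ln n}{\eta pm}\ge(1-2\eta)\beta.$$
Removing the conditioning, we conclude that
$$\Pr[i\in X]\ge\frac{(1-\eta)^2(1-2\eta)}{1+\eta}\,\beta x_i\ge(1-5\eta)\beta x_i\ge\frac{\alpha}{4\ln(12/\alpha)}\,x_i.$$
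This completes the proof of Theorem 3.3. $\square$
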